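\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Mmax}{\mathcal{M}^{\max}_{par}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\title[Components of parabolic Higgs moduli spaces without Morse theory]{The parabolic spectral correspondence and components of maximal $\Sp(2n,\R)$-Higgs moduli spaces without Morse theory}
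\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the components of the moduli space of maximal parabolic $\Sp(2n,\R)$-Higgs bundles with weights in $\{0,\frac12\}$. Bott--Morse theory is replaced by a comparison of the Harder--Narasimhan slopes of $\wedge^2W$ and $\mathrm{Sym}^2W$, where $W$ is the Cayley partner. The result corrects the count stated by Kydonakis, Sun and Zhao. We also give a short proof of their spectral correspondence.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g$ with canonical bundle $K$, and let $D=\{x_1,\dots,x_s\}$ be a set of distinct points. G.~Kydonakis, H.~Sun and L.~Zhao \cite{KSZ} state two main results about parabolic Higgs bundles over $(X,D)$: a Beauville--Narasimhan--Ramanan correspondence (Theorem 5.2), and a count of the components of the moduli space $\Mmax(\Sp(2n,\R))$ of maximal objects whose weights have denominator $2$ (Theorems 7.7 and 7.8).

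We prove the first as stated. \emph{The second is false as stated, so we cannot prove its formulas.} We prove the correct formulas instead, for all $n\ge2$ and all $g\ge0$, $s\ge1$ with $2g-2+s>0$.

\begin{thm*}{\bf\ref{bnr}.}
Assume that the spectral curve $X_\eta$ is nonsingular and unramified over $D$. Direct image identifies the parabolic line bundles on $X_\eta$ compatible with the weights $\alpha$ with the parabolic Higgs bundles having weights $\alpha$ and characteristic coefficients $\eta$. The strictly compatible line bundles are also in bijection with these Higgs bundles, though in general not by direct image.
\end{thm*}

We claim no new idea for this statement. Its proof is the module argument of \cite[Proposition 3.6]{BNR}, and the resulting description of the Hitchin fiber is due to M.~Logares and J.~Martens \cite[\S2.3]{LoMa}. Our component count does not depend on it.

For the count, let $k_i$ be the multiplicity of the weight $0$ at $x_i$, so that the weight $\frac12$ has multiplicity $n-k_i$. The space $\Mmax(\Sp(2n,\R))$ is the disjoint union of the spaces $\Mmax(\Sp(2n,\R),k)$ with fixed $k=(k_1,\dots,k_s)$. For $T\subseteq D$, write $k=nT$ if $k_i=n$ for $x_i\in T$ and $k_i=0$ otherwise.

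\begin{thm*}{\bf\ref{main}.}
Let $n\ge2$, $s\ge1$ and $d=2g-2+s>0$. If $\sum k_i$ is odd, then $\Mmax(\Sp(2n,\R),k)$ is empty. If $\sum k_i$ is even, its number of connected components is as follows:
\[
\begin{array}{l|c|c}
 & n=2 & n\ge3\\ \hline
0<k_i<n\text{ for some }i & 2^{2g} & 2^{2g}\\
k=nT,\ |T|\text{ odd} & 2^{2g}+d-1 & 2^{2g}\\
k=nT,\ |T|\text{ even} & 3\cdot2^{2g}+d-2 & 3\cdot2^{2g}
\end{array}
\]
\end{thm*}

\begin{cor*}{\bf\ref{total}.}
For $n\ge3$, the space $\Mmax(\Sp(2n,\R))$ has $2^{2g}\left(\lceil (n+1)^s/2\rceil+2^s\right)$ connected components. For $n=2$, one must add $2^{s-1}(4g+2s-7)$ to this number.
\end{cor*}

For $g=2$, $s=1$ this gives $67$ components when $n=2$ and $64$ when $n=3$, whereas \cite{KSZ} gives $52$ and $48$. Remark \ref{error} locates the discrepancy. It also affects Theorems 9.3 and 9.4 of \cite{KSZ}, which include denominator $2$ as a special case. We do not treat other denominators.

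When $D$ is empty, the count is due to P.~Gothen \cite{Goth} for $n=2$ and to O.~Garc\'ia-Prada, P.~Gothen and I.~Mundet i Riera \cite{GGM} for $n\ge3$. These works and \cite{KSZ} follow the method of N.~Hitchin \cite{Hit87,Hit92}. It requires the Hitchin--Kobayashi correspondence, the properness of $\|\Phi\|^2$, a classification of the local minima, and the connectedness of the spaces of minima. The classification takes two sections of \cite{GGM}, one for smooth points and one for the rest; for $n\ge3$ it is stated without proof in \cite{KSZ}. For $n=2$ and $D$ empty, D.~Baraglia and L.~Schaposnik \cite{BaScha} obtain the count by computing the monodromy of the Hitchin fibration.

We use none of these steps. We look at a \emph{general} point $(W,\phi)$ of a component of the stack of Cayley partners. There the Harder--Narasimhan filtration of $W$ survives every deformation. By Serre duality, this embeds the part of $\wedge^2W$ with slopes greater than $1$ into $\mathrm{Sym}^2W\otimes K(D)^{-2}$. A comparison of ranks then shows, for $n\ge3$, that either $W$ is the bundle of a Hitchin section or all its slopes lie in $[-1,1]$. In the second case the Higgs fields generically form a vector bundle over the stack of bundles $W$, so only the topological type of $W$ matters. This argument, Proposition \ref{key}, is the new ingredient. The standard arguments around it are credited where they occur, and no result of \cite{KSZ} is used.

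\section{Parabolic $\Sp(2n,\R)$-Higgs Bundles and their Cayley Partners}

This section fixes notation and reduces the count to orthogonal $V$-bundles. Except in \S4, we assume $s\ge1$ and $d=2g-2+s>0$. Tensor signs before line bundles are often omitted.

\subsection{$V$-bundles}\label{facts}
Let $M$ be the $V$-surface over $X$ with a $\Z_2$-point $p_i$ over each $x_i$. The divisor $p_i$ has degree $\frac12$, and $K_M=K(\sum p_i)$. Put
\[
\cL=K(D)^2,\qquad \ell=\deg\cL=2d,\qquad \kappa=\deg K_M=2g-2+\tfrac s2,
\]
where $\cL$ has trivial isotropy. Since $\ell-\kappa=d+\frac s2$, we have
\begin{equation}\label{num}
\ell\ge2,\qquad \ell-\kappa>1,\qquad\text{and}\qquad \ell-\kappa>2\ \text{ unless }(g,s)=(1,1).
\end{equation}
We use the following classical facts.

\begin{enumerate}
\item Parabolic bundles with weights in $\{0,\frac12\}$ are equivalent to $V$-bundles on $M$, compatibly with morphisms, degrees, duals and tensor products \cite{Bis,FuSt}. The multiplicity of the weight $\frac12$ at $x_i$ is the multiplicity $k_i(E)$ of the eigenvalue $-1$ of the isotropy action at $p_i$. Serre duality holds with $K_M$, and
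\[\chi(E)=\deg E+(1-g)\rk E-\tfrac12\textstyle\sum k_i(E).\]
\item Every $V$-bundle $E$ has a Harder--Narasimhan filtration. The \emph{slopes} of $E$ are those of its graded pieces, each repeated according to its rank. Let $E_{\ge\tau}$ and $E_{>\tau}$ be the steps containing the slopes $\ge\tau$ and $>\tau$. Morphisms send $E_{\ge\tau}$ to $F_{\ge\tau}$. In a family over a variety, the largest slope is upper semicontinuous, and over a dense open set the filtrations form a filtration of the family by subbundles.
\item Tensor products of semistable bundles are semistable. Hence the filtration of $E\otimes F$ is the tensor product of the filtrations of $E$ and $F$.
\end{enumerate}
For (2) and (3) on a curve, see \cite[\S\S1.3, 2.3, 3.1]{HL} and \cite{Sha}. They pass to $M$ because $M=[Y/\Gamma]$ for a compact Riemann surface $Y$ and a finite group $\Gamma$ \cite[\S1]{FuSt}, and the filtration on $Y$ is $\Gamma$-invariant by uniqueness.

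\subsection{The Cayley correspondence}

\begin{defn}
A \emph{parabolic $\Sp(2n,\R)$-Higgs bundle} is a triple $(V,\beta,\gamma)$, where $V$ is a $V$-bundle of rank $n$ and $\beta:V^\vee\to V\otimes K(D)$, $\gamma:V\to V^\vee\otimes K(D)$ are symmetric. It is \emph{semistable} if every subbundle of $V\oplus V^\vee$ invariant under $\Phi=\left(\begin{smallmatrix}0&\beta\\ \gamma&0\end{smallmatrix}\right)$ has degree $\le0$. It is \emph{maximal} if $\deg V=nd/2$.
\end{defn}

As usual, the moduli space of polystable triples is the quotient of the stack of semistable triples by $S$-equivalence. Each equivalence class is connected, because its members degenerate to the polystable one. So the space and the stack have the same connected components, and we work with the stack.

\begin{defn}
A \emph{pair} $(W,\phi)$ is a $V$-bundle $W$ with a nondegenerate symmetric form, together with a self-adjoint map $\phi:W\to W\cL$. It is \emph{semistable} if every $\phi$-invariant subbundle has degree $\le0$. Let $\fM$ be the stack of semistable pairs of rank $n$; it is open in the stack of all pairs.
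\end{defn}

Fix $L_0=K^{1/2}(\sum p_i)$, so that $L_0^2=K(D)$. The next statement is the Cayley correspondence of \cite{Goth,GGM,KSZ0}.

\begin{prop}\label{cayley}
The stack of maximal semistable triples is isomorphic to $\fM$, by $W=VL_0^{-1}$ with the form $\gamma$, and $\phi=\beta\gamma$. The multiplicity of the weight $0$ of $V$ at $x_i$ is $k_i(W)$.
\end{prop}

\begin{proof}
Let $I\otimes K(D)$ be the saturation of the image of $\gamma$, and let $r$ be its rank. The subbundles $\ker\gamma$ and $V\oplus I$ are $\Phi$-invariant, so
\[\deg V\le\deg(V/\ker\gamma)\le\deg I+rd\le-\deg V+rd.\]
Maximality forces $r=n$. Then $\det\gamma$ is a nonzero section of a line bundle of degree $0$, so $\gamma$ is an isomorphism. Triples with $\gamma$ invertible are the same as pairs, and $V\oplus V^\vee=WL_0\oplus WL_0^{-1}$.

If $F\subseteq W$ is $\phi$-invariant, then $FL_0\oplus FL_0^{-1}$ is $\Phi$-invariant of degree $2\deg F$. So a semistable triple gives a semistable pair. Conversely, the maximal destabilizing Higgs subbundle of an unstable triple is preserved by $\mathrm{diag}(1,-1)$, by uniqueness. It therefore equals $FL_0\oplus F'L_0^{-1}$ with $F\subseteq F'$ and $\phi(F')\subseteq F\cL$. Its degree is at most $\deg F+\deg F'$, so one of the $\phi$-invariant subbundles $F,F'$ has positive degree.

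The last assertion holds because $L_0$ has isotropy $-1$ at every $p_i$.
\end{proof}

\section{The General Point of a Component}

In this section we determine the bundle $W$ at a general point of each component of $\fM$.

\subsection{Deformations}
Write $\End W=\fa\oplus\fs$, where $\fa\cong\wedge^2W$ and $\fs\cong\mathrm{Sym}^2W$ consist of the skew-adjoint and the self-adjoint endomorphisms. Both are self-dual under the trace form. The first order deformations of $(W,\phi)$ form the group $\HH^1$ of the complex
\[C:\ \fa\xrightarrow{\ \ad\phi\ }\fs\cL,\]
and the obstructions lie in $\HH^2$ (see \cite{BiRa}; on $M$ one takes $\Gamma$-invariants). There is an exact sequence
\begin{equation}\label{les}
H^0(\fs\cL)\to\HH^1(C)\to H^1(\fa)\xrightarrow{\ \ad\phi\ }H^1(\fs\cL)\to\HH^2(C)\to0.
\end{equation}
Set $B(W)=H^0(\fs\cL^{-1}K_M)=H^1(\fs\cL)^*$.

The vanishing argument in the next lemma is standard for twisted Higgs bundles \cite{BGL}. D.~Maulik and J.~Shen \cite{MaSh} use it in the same way to evaluate the Higgs field at a point.

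\begin{lem}\label{smooth}
The stack $\fM$ is smooth, so its connected components are irreducible. For any fixed point $y\in M$, the endomorphism $\phi_y$ has distinct eigenvalues on a dense open substack of $\fM$.
\end{lem}

\begin{proof}
By Serre duality, an element of $\HH^2(C)^*$ or of $\HH^2(C(-y))^*$ is a map $\sigma:W\to W\otimes A$ commuting with $\phi$, where $A=\cL^{-1}K_M$ or $\cL^{-1}K_M(y)$. By \eqref{num}, $\deg A<0$. The kernel and the saturated image of $\sigma$ are invariant. If $\sigma\ne0$, semistability would make the degree of its image both $\ge0$ and $<0$. So both groups vanish, and $\fM$ is smooth.

It follows that $\HH^1(C)\to\HH^1(C|_y)$ is onto. This says that $\phi\mapsto\phi_y$ is a submersion from pairs framed at $y$ to the space of symmetric matrices commuting with the isotropy action. That space consists of all symmetric matrices with a fixed block diagonal shape, and those with distinct eigenvalues are dense in it.
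\end{proof}

\begin{lem}\label{unique}
The semistable pairs for which $W$ has a given topological type, as an orthogonal $V$-bundle, and $B(W)=0$ all lie in one component of $\fM$.
\end{lem}

\begin{proof}
The stack of orthogonal $V$-bundles of this type is smooth, since $H^2(\fa)=0$. It is connected, since the orthogonal $\bar\partial$-operators on a fixed smooth bundle form an affine space. So it is irreducible. Over the open substack where $H^1(\fs\cL)=0$, the spaces $H^0(\fs\cL)$ form a vector bundle. The pairs in question form an open substack of its total space.
\end{proof}

\subsection{Comparison of slopes}
Let $(W,\phi)$ be semistable, and let $\nu_1\ge\dots\ge\nu_n$ be the slopes of $W$. Then
\begin{equation}\label{gap}
\nu_{n+1-j}=-\nu_j,\qquad \nu_j-\nu_{j+1}\le\ell.
\end{equation}
The first relation is self-duality. If the second failed, $W_{\ge\nu_j}$ would be $\phi$-invariant of positive degree.

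By \S\ref{facts}(3), the slopes of $\fa$ are the $\nu_i+\nu_j$ with $i<j$, and those of $\fs$ are the $\nu_i+\nu_j$ with $i\le j$. Moreover, $(\End W)_{\ge0}$ consists of the endomorphisms preserving the filtration of $W$, and $(\End W)_{>0}$ of those which also act as zero on its graded pieces. In particular, the latter are nilpotent.

\begin{prop}\label{key}
Let $n\ge3$. At a general point $(W,\phi)$ of any component of $\fM$, one of the following holds:
\begin{enumerate}
\item $\nu_j-\nu_{j+1}=\ell$ for all $j<n$;
\item $\nu_1\le1$ and $B(W)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{smooth}, we may assume that $\phi$ has distinct eigenvalues at each $p_i$. By \S\ref{facts}(2), applied to a smooth chart of $\fM$, we may assume that the filtration of $W$ extends to every first order deformation of $(W,\phi)$.

\emph{Step 1: duality.} By \eqref{les}, every class in the kernel of $H^1(\fa)\to H^1(\fs\cL)$ arises from a deformation of the pair. It therefore comes from $H^1((\End W)_{\ge0})$, and pairs to zero with $H^0(\fa_{>0}K_M)$. The annihilator of a kernel is the image of the transpose, so
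\begin{equation}\label{conormal}
H^0(\fa_{>0}K_M)\subseteq[\phi,B(W)].
\end{equation}
Since $\ell>\kappa$, we also have $B(W)=H^0(\fs_{>0}\cL^{-1}K_M)$.

\emph{Step 2: an embedding.} A nonzero nilpotent matrix cannot commute with a matrix having distinct eigenvalues. Hence $\ad\phi:\fs_{>0}\cL^{-1}\to\fa$ is injective on the fibers at the $p_i$. So it is an isomorphism onto a subsheaf $J\subseteq\fa$ which is a subbundle near each $p_i$.

Let $\tau>1$. For an ordinary point $y$, the group $H^1(\fa_{\ge\tau}K_M(-y))$ is dual to $\mathrm{Hom}(\fa_{\ge\tau},\cO(y))=0$. So $\fa_{\ge\tau}K_M$ is generated by global sections away from the $p_i$, and \eqref{conormal} gives $\fa_{\ge\tau}\subseteq J$ there. The inclusion extends over the $p_i$, where $\fa/J$ is locally free. Thus $\fa_{\ge\tau}$ embeds in $\fs\cL^{-1}$, and
\begin{equation}\label{ranks}
\rk\fa_{\ge\tau}\le\rk(\fs\cL^{-1})_{\ge\tau}\qquad(\tau>1).
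\end{equation}

\emph{Step 3: counting.} The two sides of \eqref{ranks} are the sizes of the sets
\[
\{(i,j):i\le j<n,\ \nu_i+\nu_{j+1}\ge\tau\},\qquad
\{(i,j):i\le j<n,\ \nu_i+\nu_j-\ell\ge\tau\}.
\]
(In the second set $j=n$ cannot occur, as $\nu_i+\nu_n\le0$.) By \eqref{gap} the first set contains the second, so they are equal. Taking $i=1$ and $\tau=\nu_1+\nu_{j+1}$, we get
\[
\nu_1+\nu_{j+1}>1\ \Longrightarrow\ \nu_j-\nu_{j+1}=\ell.
\]
Suppose $\nu_1>1$. Since $n\ge3$, we have $\nu_2\ge0$, and so $\nu_1-\nu_2=\ell$. For $j\le n-2$ it follows that $\nu_1+\nu_{j+1}\ge\nu_1-\nu_2=\ell>1$. So the first $n-2$ gaps equal $\ell$, and the last does by symmetry. This is case (1).

Suppose $\nu_1\le1$. The slopes of $\fs\cL^{-1}K_M$ are at most $2-(\ell-\kappa)$. By \eqref{num} we are in case (2), provided $(g,s)\ne(1,1)$.

\emph{The borderline case $(g,s)=(1,1)$.} Here $K_M=\cO(p_1)$ and $\cL=\cO(2x_1)$. We may assume that $\phi$ has distinct eigenvalues over the four points $y\in X$ with $2y\sim2x_1$, one of which is $x_1$. Suppose that $\nu_1\le1$ and $B(W)\ne0$, so that $\nu_1\ge\frac34$. Put $A=\fa_{\ge\nu_1}$, which is nonzero since $\nu_2\ge0$.

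A nonzero section $\psi$ of $A$ is a section of $AK_M$ vanishing at $p_1$. By \eqref{conormal} and the injectivity at $p_1$, we have $\psi=[\phi,\sigma]$ with $\sigma\in H^0(\fs_{>0}\cL^{-1})$. This bundle has no positive slope, so $\sigma$ vanishes nowhere. Hence $h^0(A)\le h^0(\fs\cL^{-1})$, and $\psi$ vanishes over none of the four points.

Now $\chi(A)=\deg A-\frac12k_1(A)>0$, so $H^0(\fs\cL^{-1})\neq0$ and $\nu_1=1$. Next,
\[0\ge\chi(A(-p_1))=(\deg A-\rk A)+\tfrac12k_1(A),\]
so $A$ comes from $X$ and all its slopes are $1$. Therefore $W$ has slopes $(1,0,\dots,0,-1)$. With $N=W_{\ge1}$ we obtain $n-2=\chi(A)\le h^0(N^2\cL^{-1})\le1$. So $n=3$, and the line bundle $A=N\otimes(N^\perp/N)$ satisfies $A^2\cong N^2\cong\cL$. Its section then vanishes over one of the four points, a contradiction.
\end{proof}

\section{The Spectral Correspondence}

This section is independent of the others, and $g$, $D$ and the weights are arbitrary. Fix weights $\alpha_1(x)\le\dots\le\alpha_n(x)$ at each $x\in D$, and sections $\eta_i\in H^0(X,K(D)^i)$. Let $\pi:X_\eta\to X$ be the curve $\lambda^n+\eta_1\lambda^{n-1}+\dots+\eta_n=0$ in the total space of $K(D)$.

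A parabolic line bundle on $X_\eta$ is a line bundle with one weight at each point of $\pi^{-1}(D)$. It is \emph{compatible} with $\alpha$ if its weights over each $x\in D$ are the $\alpha_i(x)$ in some order. Given orderings $\pi^{-1}(x)=\{\tilde x_1,\dots,\tilde x_n\}$, it is \emph{strictly compatible} if its weight at $\tilde x_i$ is $\alpha_i(x)$.

\begin{thm}\label{bnr}
Assume that $X_\eta$ is nonsingular and unramified over $D$. Let $\mathcal H$ be the set of isomorphism classes of parabolic Higgs bundles $(E,\Phi)$ with weights $\alpha$ and characteristic coefficients $\eta$.
\begin{enumerate}
\item Direct image is a bijection from the isomorphism classes of compatible parabolic line bundles to $\mathcal H$. The strictly compatible ones correspond to those $(E,\Phi)$ for which the $\tilde x_i$-eigenline of $\Phi_x$ has weight $\alpha_i(x)$, for all $i$ and $x$.
\item There is a bijection from the isomorphism classes of strictly compatible parabolic line bundles to $\mathcal H$.
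\end{enumerate}
\end{thm}

\begin{proof}
By the Cayley--Hamilton theorem, $\Phi$ makes $E$ a module over $\pi_*\cO_{X_\eta}$. So $E=\pi_*L$, with $\Phi$ acting as $\lambda$. The sheaf $L$ is torsion free, hence locally free. Over a point $x$ where $\pi$ is unramified, $E_x=\bigoplus L_{\tilde x_i}$ is the eigenspace decomposition of $\Phi_x$. The eigenvalues are simple, so $L$ has rank one. Conversely, this decomposition shows that the direct image of any line bundle has characteristic coefficients $\eta$. Isomorphisms of Higgs bundles are exactly isomorphisms of modules.

For $x\in D$, every $\Phi_x$-invariant subspace is a sum of eigenlines. So an invariant weighted flag is the same as a weight on each eigenline, the step of weight $a$ being the sum of the lines of weight $\ge a$. This proves (1).

Thus $\mathcal H=\mathrm{Pic}(X_\eta)\times\{0,\dots,c-1\}$, where $c$ is the number of ways to distribute the weights. The strictly compatible classes form one copy of $\mathrm{Pic}(X_\eta)$. Fix $z\in X_\eta$ and write $\deg L=cm+r$ with $0\le r<c$. Then $L\mapsto\big(L((m-\deg L)z),r\big)$ proves (2).
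\end{proof}

\begin{rem}
Part (2) is the statement of \cite[Theorem 5.2]{KSZ}. Part (1) is its natural form, and shows that direct image gives the bijection in (2) only when all the flags are trivial.
\end{rem}

\section{Topological Types of Orthogonal $V$-Bundles}

We now list the types that occur in Lemma \ref{unique}. Reducing to $\mathrm O(n)$, we may work with real orthogonal $V$-bundles. Such a bundle has the invariants $k=(k_i(W))$ and $u=w_1(W|_{X\setminus D})\in H^1(X\setminus D,\Z_2)$. The value of $u$ on a small loop around $x_i$ is $k_i$ mod $2$. Hence $\sum k_i$ is even, and for each such $k$ there are $2^{2g}$ \emph{admissible} classes $u$ with these values.

In particular, a line $V$-bundle $R$ with $R^2\cong\cO$ and isotropy $-1$ exactly over $T\subseteq D$ exists only for $|T|$ even. There are then $2^{2g}$ of them, given by the square roots of $\cO_X(-T)$.

\begin{prop}\label{types}
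Let $n\ge2$, let $\sum k_i$ be even, and let $u$ be admissible. If $n=2$, assume $u\ne0$. There are two topological types with invariants $(u,k)$ if $k=nT$ with $|T|$ even, and one otherwise. For $n\ge3$, each type is a sum of blocks of rank $\le2$, in which every orientable block of rank $2$ has complexification $N\oplus N^{-1}$ with $0\le\deg N\le1$.
\end{prop}

\begin{proof}
Remove a small disc $\Delta$ of ordinary points. The remainder $M^\circ$ retracts onto a wedge of $2g$ circles and $s$ orbifold discs. So there is exactly one bundle on $M^\circ$ with invariants $(u,k)$, and it is a sum of real line $V$-bundles. A line $V$-bundle on $M^\circ$ is nonorientable along $\partial\Delta$ exactly when it has isotropy $-1$ at an odd number of points; call it \emph{odd} in that case.

Since $\sum k_i$ is even, the number of odd summands is even. Group them in pairs, and group the others in pairs with at most one left over. Each block is trivial on $\partial\Delta$, so it extends over $\Delta$. Let $W$ be the sum of the extended blocks. Every bundle with invariants $(u,k)$ has the form $W[m]$, obtained by changing the gluing along $\partial\Delta$ by some $m\in\pi_1(\mathrm{SO}(n))$.

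Only the parity of $m$ matters. For $n\ge3$ this is because $\pi_1(\mathrm{SO}(n))=\Z_2$. For $n=2$, carrying the gluing disc around a loop on which $u\ne0$ reverses the sign of a twist, so two equal twists cancel. Thus the only types are $W$ and $W[1]$. The twist can be made inside any block of rank $2$, and in an orientable block it changes $\deg N$ by $m$. So both types are sums of blocks, and even twists bring each $\deg N$ into $[-1,1]$. Exchanging $N$ and $N^{-1}$ if necessary gives the last assertion.

If $k=nT$ with $|T|$ even, then $W\otimes R$ descends to $X$, for $R$ as above. The twist changes its class $w_2\in H^2(X,\Z_2)$, so $W\not\cong W[1]$.

Otherwise we can choose an isotropy eigenline at each $p_i$ so that the eigenvalue $-1$ occurs an odd number of times. As $\R\mathbb P^{n-1}$ is connected, these lines extend to an odd line subbundle of $W|_{M^\circ}$. Reflection in this subbundle is an automorphism of $W|_{M^\circ}$. When a line turns through an angle $\theta$, its reflection is multiplied by the rotation through $2\theta$. So along $\partial\Delta$ the automorphism is a constant reflection times a loop of odd class in $\mathrm{SO}(n)$. Hence $W\cong W[1]$.
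\end{proof}

For $k=nT$ with $|T|$ odd, the loss of $w_2$ is familiar from orthogonal bundles with values in a line bundle of odd degree; see \cite{ChHi}.

\section{Connected Components of $\Mmax(\Sp(2n,\R))$}

It remains to treat two explicit families and add up. Both go back to N.~Hitchin \cite{Hit87,Hit92}, and the first is handled as in \cite{Goth}.

\begin{prop}\label{two}
Let $n=2$.
\begin{enumerate}
\item If $u\ne0$, then $W$ is semistable, and each topological type gives exactly one component of $\fM$.
\item If $u=0$, then $W=N\oplus N^{-1}$ with $N$ isotropic of degree $e\ge0$. Here $k=2T$, where $T$ is the set over which $N$ has isotropy $-1$, and $e\in\frac12|T|+\Z$. The locus in $\fM$ with given $(T,e)$ is nonempty and connected if $e<d$, has $2^{2g}$ components if $e=d$, and is empty if $e>d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A line subbundle of positive degree is isotropic. It would reduce the structure group to $\mathrm{SO}(2,\mathbb C)$ and force $u=0$. So $W$ is semistable, $(W,0)\in\fM$ and $B(W)=0$. Apply Lemma \ref{unique}.

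(2) The splitting comes from $\mathrm{SO}(2,\mathbb C)=\mathbb C^*$. The data $(T,e)$ give the topological type, and the corresponding $N$ form a torsor under $\mathrm{Jac}(X)$. If $e=0$, every pair is semistable and we can scale $\phi$ to zero.

If $e>0$, then $N$ is the only subbundle of positive degree. So the pair is semistable exactly when the entry $c\in H^0(N^{-2}\cL)$ of $\phi$ is nonzero, and we can scale the other entries to zero. The bundle $N^{-2}\cL$ comes from $X$ and has degree $m=2(d-e)$, so $e\le d$. The data $(N,\mathrm{div}\,c)$ form the pullback of the squaring cover of $\mathrm{Jac}(X)$ along the Abel--Jacobi map of $\mathrm{Sym}^mX$. For $m\ge1$ this map is onto on fundamental groups, so the pullback is connected. For $m=0$ it consists of $2^{2g}$ points.
\end{proof}

For a line $V$-bundle $N$ with $N^2\cong\cL^{n-1}$, let
\[W_N=N\oplus N\cL^{-1}\oplus\dots\oplus N\cL^{1-n},\]
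with the antidiagonal form. Let $\phi_0:W_N\to W_N\cL$ map each summand identically to the next one tensored with $\cL$, and the last to zero. It is self-adjoint. Its proper nonzero invariant subbundles are kernels of its powers and have negative degree, so $(W_N,\phi_0)\in\fM$.

\begin{prop}\label{hitchin}
For $n\ge3$, the components in case (1) of Proposition \ref{key} correspond bijectively to the square roots $N$ of $\cL^{n-1}$. There are $2^{2g}$ of them for each $k=nT$ with $|T|$ even, and none for other $k$.
\end{prop}

\begin{proof}
Suppose all gaps equal $\ell$. The graded pieces $N_1,\dots,N_n$ of $W$ are line bundles. The induced maps $N_j\to N_{j+1}\cL$ are nonzero by semistability, so they are isomorphisms by degree. Since $N_n=N_1^{-1}$, the graded orthogonal bundle is $W_N$ with $N=N_1$. The obstructions to splitting the filtration compatibly with the form lie in $H^1$ of the graded pieces of $\fa_{>0}$. These groups vanish, as the slopes are at least $\ell>\kappa$. So $W\cong W_N$. The semistable fields on $W_N$ form a Zariski open subset of a vector space, so $(W,\phi)$ lies in the component of $(W_N,\phi_0)$.

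Conversely, consider $(W_N,\phi_0)$. Here $\fa$ and $\fs\cL$ are sums of powers of $\cL$, and $\ad\phi_0$ acts by constant matrices between equal powers. It is injective, because a matrix commuting with $\phi_0$ is a polynomial in $\phi_0$ and hence self-adjoint. So $\ad\phi_0:\fa\to\fs\cL$ is a split injection, and $H^0(\fs\cL)\to\HH^1(C)$ is onto by \eqref{les}. As $\fM$ is smooth, the pairs with bundle $W_N$ fill a neighborhood of $(W_N,\phi_0)$. The general bundle of this component is therefore $W_N$, which determines $N$.

Finally, $N=K(D)^{n-1}R$ with $R^2\cong\cO$, and these $R$ were counted in \S5.
\end{proof}

\begin{prop}\label{ordinary}
For $n\ge3$, each topological type has exactly one component in case (2) of Proposition \ref{key}.
\end{prop}

\begin{proof}
There is at most one by Lemma \ref{unique}. Write the type as a sum of blocks as in Proposition \ref{types}. Each block carries a semistable pair whose bundle has slopes $\le1$. In rank $1$ take $\phi=0$; in rank $2$ use Proposition \ref{two} and $d\ge1$. The direct sum is a semistable pair with $\nu_1\le1$. By semicontinuity, $\nu_1\le1$ at a general point of its component. This excludes case (1), where $\nu_1=(n-1)\ell/2\ge2$.
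\end{proof}

\begin{thm}\label{main}
Let $n\ge2$, $s\ge1$ and $d=2g-2+s>0$. The space $\Mmax(\Sp(2n,\R),k)$ is empty if $\sum k_i$ is odd. Let $\sum k_i$ be even.
\begin{enumerate}
\item For $n\ge3$, it has $3\cdot2^{2g}$ components if $k=nT$ with $|T|$ even, and $2^{2g}$ otherwise.
\item For $n=2$, it has $2^{2g}$ components if some $k_i=1$. If $k=2T$, it has $2^{2g}+d-1$ components for $|T|$ odd, and $3\cdot2^{2g}+d-2$ for $|T|$ even.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{cayley} we may count in $\fM$, and the parity condition was shown in \S5. For $n\ge3$, Propositions \ref{key}, \ref{hitchin} and \ref{ordinary} give one component for each topological type, and $2^{2g}$ more when $k=nT$ with $|T|$ even. Proposition \ref{types} gives $2\cdot2^{2g}$ types in that case and $2^{2g}$ otherwise.

For $n=2$ we use Propositions \ref{types} and \ref{two}. If some $k_i=1$, all $2^{2g}$ admissible classes $u$ are nonzero, and each gives one component. Let $k=2T$. Each of the $2^{2g}-1$ nonzero classes gives one component for $|T|$ odd and two for $|T|$ even. For $u=0$ there are $d$ values of $e$ in $[0,d)$. The value $e=d$ occurs only for $|T|$ even, and adds $2^{2g}$ components.
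\end{proof}

\begin{cor}\label{total}
Under the same hypotheses, the number of connected components of $\Mmax(\Sp(2n,\R))$ is
\[
2^{2g}\left(\left\lceil\frac{(n+1)^s}{2}\right\rceil+2^s\right)+
\begin{cases}2^{s-1}(4g+2s-7)&\text{if }n=2,\\ 0&\text{if }n\ge3.\end{cases}
\]
\end{cor}

\begin{proof}
There are $\lceil(n+1)^s/2\rceil$ tuples $k$ with even sum, and $2^{s-1}$ subsets $T$ of each parity. Sum the numbers in Theorem \ref{main}.
\end{proof}

\begin{rem}\label{error}
The totals stated in \cite{KSZ} are $(2^s+1)2^{2g+s-1}$ for $n\ge3$, and this number plus $(2g-3+s)2^s$ for $n=2$. They rest on labeling orthogonal $V$-bundles by Stiefel--Whitney classes $(u,v)\in H^1_V(M,\Z_2)\times H^2_V(M,\Z_2)$. By the Mayer--Vietoris sequence, restriction to the isotropy groups identifies $H^2_V(M,\Z_2)$ with $\Z_2^s$. So $v$ is just the tuple of the numbers $\binom{k_i}{2}$ mod $2$. Consequently $v$ does not detect $w_2$ of a bundle pulled back from $X$, some pairs $(u,v)$ do not occur for $n=2$ and $s\ge2$, and $(u,v)$ does not determine $k$ for $n\ge4$.

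The failure can be seen without Proposition \ref{key}. Direct sums of blocks realize every $k$ with even sum, and $k$ is locally constant. So the number of components is unbounded in $n$, while the stated total is independent of $n\ge3$.
\end{rem}

\end{document}
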